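# Optimal rates for column sparse principal subspace estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimation of the $d$-dimensional principal subspace of a $p\times p$ covariance matrix when that subspace has an orthonormal basis of $\ell_q$ sparse vectors. Vu and Lei conjectured that, for $0\le q\le1$, the minimax squared error is only $d$ times the error for one sparse eigenvector. We prove the conjecture for general sub-Gaussian distributions and general covariance matrices, and we find the sharp logarithmic factor for all $d\le p^{1-a}$, $a>0$. Their side conditions are replaced by $n\ge Cd$, which is necessary in order when $q>0$. We also sharpen their upper bound for row sparse subspaces. The range $q\le1$ cannot be enlarged: for every $q\in(1,2)$, consistent estimation can be impossible although the same rate tends to zero, and we locate the true threshold. The proofs use a uniform Hanson–Wright inequality that does not require independent coordinates.

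## 1. Introduction

Principal components analysis is inconsistent when the number of variables $p$ is large relative to the sample size $n$, and sparsity is the usual remedy [Johnstone and Lu (2009)]. When several components are wanted, the natural target is the subspace that they span. Vu and Lei (2013), henceforth VL, introduced two models for it. A *row sparse* subspace is generated by few variables. A *column sparse* subspace has an orthonormal basis of sparse vectors whose supports may all differ.

For the column sparse class with $\ell_q$ radius $R$ and $q\le1$, VL bounded the squared error by a multiple of
$$dR\{\sigma^2(d+\log p)/n\}^{1-q/2},$$
where $\sigma^2$ is an effective noise variance. Their lower bound has no $d$ inside the braces. They conjectured that this $d$ can be removed, and asked whether their constrained estimator achieves the improved rate.

Sharp results by other authors concern Gaussian spiked models:

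- Cai, Ma and Wu (2013) treat row sparsity for all $q<2$.
- Birnbaum et al. (2013) treat individual eigenvectors with separated eigenvalues.
- Gao and Zhou (2015) obtain the posterior contraction rate $dR\log p/n$ for exactly sparse eigenvectors and spikes of constant size.
- Cai, Li and Ma (2021) treat column sparsity with $q=0$ and bounded $d$.

To our knowledge the conjecture has remained open.

We answer both questions of VL affirmatively. We then ask whether the conjectured rate holds with no side conditions and for all $q<2$. For $q\le1$ it holds as soon as $n\ge Cd$, and for every $n$ if the eigengap is measured against the largest eigenvalue. For $q>1$ it is false, so spiked and general covariance models have different minimax rates in that range.

The conjecture itself yields to an analysis of the estimator one column at a time. Removing the side conditions requires control of quadratic forms of large rank. For this we use the convex order theorem of van Handel (2025) and a coupling of Hua, Song and Tudose (2026). Chen and Sanz-Alonso (2026) have used a martingale coupling of this kind to bound polynomial moments of sub-Gaussian vectors.

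Section 2 sets up the problem and Section 3 states the results. Section 4 explains the main ideas and Section 5 lists what remains open. Complete proofs are in Appendices A–C.

## 2. Subspace estimation

### 2.1. Subspace sparsity

Let $\mathbb V_{p,d}$ be the set of $p\times d$ matrices with orthonormal columns, and let $R\ge1$. When $q=0$, we take $R$ to be an integer and read $\|u\|_q^q$ as the number of nonzero entries of $u$.

- The column sparse class $\mathcal M_q^*(R)$ consists of the spans of those $U\in\mathbb V_{p,d}$ whose columns all satisfy $\|u_j\|_q^q\le R$.
- The row sparse class $\mathcal M_q(R)$ imposes this constraint instead on the vector of Euclidean row norms of $U$.

In each case we call such a $U$ *feasible*.

### 2.2. Parameter space

We observe $X_i=\mu+\Sigma^{1/2}Z_i$ for $i=1,\dots,n$, with $n\ge2$. The $Z_i$ are i.i.d., have identity covariance, and satisfy
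$$\mathbb E e^{\langle u,Z_i\rangle}\le e^{\kappa^2\|u\|^2/2}\qquad(u\in\mathbb R^p).\tag{2.1}$$
Here $\kappa\ge\sqrt2$ is fixed. Positive constants $c,C$, with or without numerical subscripts, depend only on $\kappa$.

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma$, with gap $g=\lambda_d-\lambda_{d+1}>0$. The principal subspace $\mathcal S$ is spanned by the first $d$ eigenvectors, and $\Pi$ is its projector. We consider three classes of distributions:

- $\mathcal P_q^*(\sigma^2,R)$: $\mathcal S\in\mathcal M_q^*(R)$ and $\lambda_1\lambda_{d+1}/g^2\le\sigma^2$.
- $\mathcal P_q(\sigma^2,R)$: the same with $\mathcal M_q(R)$ in place of $\mathcal M_q^*(R)$.
- $\mathcal Q_q^*(\sigma^2,R)$: $\mathcal S\in\mathcal M_q^*(R)$ and $\lambda_1^2/g^2\le\sigma^2$.

The first two are the classes of VL, and the third is contained in the first.

### 2.3. Subspace distance and estimators

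We write $\|\cdot\|$ for the Euclidean and operator norms, $\langle A,B\rangle=\operatorname{tr}A^TB$, and $\Pi^\perp=I-\Pi$. If $\hat{\mathcal S}$ has orthonormal basis $\hat V$ and projector $\hat\Pi$, its loss is
$$\hat\varepsilon^2=\|\sin\Theta(\hat{\mathcal S},\mathcal S)\|_F^2=\tfrac12\|\hat\Pi-\Pi\|_F^2=\|\Pi^\perp\hat V\|_F^2\le d.$$
The minimax risk over a class $\mathcal P$ is $\mathfrak R(\mathcal P)=\inf_{\hat{\mathcal S}}\sup_{\mathcal P}\mathbb E\hat\varepsilon^2$.

The *constrained estimator* of VL is the span of any feasible $\hat V$ that maximizes $\langle S_n,UU^T\rangle$, where $S_n$ is the sample covariance matrix.

### 2.4. The rates

Put $\tau^2=\sigma^2/n$. Take $\nu=1$ for column sparsity and $\nu=d$ for row sparsity, and let
$$\theta_j^2=\tau^2\{\nu-1+\log(ep/j)\}.$$
In the spirit of Cai, Ma and Wu (2013), define the *effective sparsity* $s$ as the least $j\in\{1,\dots,p\}$ with $j\theta_j^q\ge R$, and set $s=p$ if there is none. Minimality gives
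$$s\theta_s^q\le2R\quad\text{if }s\ge2.\tag{2.2}$$
The column rate is $\psi=\min(1,s\theta_s^2)$ with $\nu=1$. The row rate is $\varphi=s\theta_s^2$ with $\nu=d$. In explicit form, with $y=p\tau^q/R$,
$$\min(1,s\theta_s^2)\asymp\min\Big\{1,\ \nu p\tau^2,\ R\big[\tau^2\{\nu+\log(e+y)\}\big]^{1-q/2}\Big\}.\tag{2.3}$$
Indeed, for $2\le s<p$ the number $\ell=\nu+\log(p/s)$ satisfies $y\ell^{q/2}/2\le p/s\le y\ell^{q/2}$, so $\ell\asymp\nu+\log(e+y)$. The cases $s=1$ and $s=p$ are checked directly. By (2.2) we also have
$$\psi\le2R\{\tau^2\log(ep)\}^{1-q/2}.\tag{2.4}$$

## 3. Main results

### 3.1. Column sparse lower bound

**Theorem 3.1** (Column sparse lower bound). *Let $q\in[0,2)$, $R\ge2$ and $d\le p/2$. Put $\ell=\log(ep/s)$ if $ds\le p$ or $d\le s$, and $\ell=\log(ep/d)$ otherwise. Then*
$$\mathfrak R(\mathcal P_q^*(\sigma^2,R))\ge c\,d\min(1,\tau^2s\ell).$$
*The same bound holds over $\mathcal Q_q^*(\sigma^2,R)$ if $\sigma\ge2$.*

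Theorem 3.5 of VL requires $d(R-1)\le(p-d)^{1-q/2}$ and has an extra $d$ in the denominator of its logarithm. For $q=0$ and $dR\asymp p$, the bound above is larger by a factor of order $\log(ed)$.

Two further obstructions are present however small $\sigma$ may be.

**Proposition 3.1** (Sample size). *Let $q\in[0,2)$, $R\ge2$ and $d\le p/2$. Then $\mathfrak R(\mathcal P_q^*(\sigma^2,R))\ge2^{-n}d/4$. If $q>0$ and $n\le d/2$, then $\mathfrak R(\mathcal P_q^*(\sigma^2,R))\ge d/8$.*

### 3.2. Column sparse upper bound

**Theorem 3.2** (Column sparse upper bound). *Let $q\in[0,1]$ and $x\ge0$. The column sparse constrained estimator satisfies*
$$\hat\varepsilon^2\le Cd(\psi+\tau^2x)$$

*(a) with probability at least $1-e^{-x}/p$ over $\mathcal Q_q^*(\sigma^2,R)$, for all $n,p,d$;*

*(b) with probability at least $1-e^{-x}/p-e^{-cn}$ over $\mathcal P_q^*(\sigma^2,R)$, if $n\ge C_0d$.*

Take $x=0$ in (b) and use (2.4). With high probability,
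$$\hat\varepsilon^2\le C\,dR\{\sigma^2(1+\log p)/n\}^{1-q/2},$$
which is the conjecture of VL. Their hypotheses force $n\ge2d^2$, so they imply $n\ge C_0d$ for all $n\ge C_0^2/2$. Integrating over $x$ and using the lower bounds gives the minimax rate.

**Corollary 3.1** (Minimax rate). *Let $q\in[0,1]$, $R\ge2$ and $d\le p/2$. Suppose that $d\le p^{1-a}$ for some $a\in(0,1)$, or $ds\le p$, or $d\le s$. With constants that may depend on $a$,*
$$\mathfrak R(\mathcal Q_q^*(\sigma^2,R))\asymp d\psi\qquad\text{if }\sigma\ge2,$$
$$c\,d(\psi+2^{-n})\le\mathfrak R(\mathcal P_q^*(\sigma^2,R))\le Cd(\psi+e^{-cn})\qquad\text{if }n\ge C_0d.$$

### 3.3. Row sparse upper bound

**Theorem 3.3** (Row sparse upper bound). *Let $q\in[0,1]$, $n\ge C_0d$ and $\varphi\le c_1$. The row sparse constrained estimator satisfies*
$$\sup_{\mathcal P_q(\sigma^2,R)}\mathbb E\hat\varepsilon^2\le C\varphi+de^{-cn}.$$

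The two hypotheses replace conditions (3.2)–(3.5) of VL. The logarithm is sharper than in their Theorem 3.4, and the remainder $d(\log n/n+1/p)$ in their risk bound becomes $de^{-cn}$. By (2.3), and under their Condition 2, $\varphi$ matches the lower bounds in their Theorems A.1 and A.2. This includes the transition between the sparse and dense regimes, which they left open.

### 3.4. The range $1<q<2$

**Theorem 3.4** (Lower bound, $q>1$). *Let $q\in(1,2)$, $R\ge2$, $\sigma\ge64$ and $p\ge(2dn)^4$. If*
$$\sigma R(\log p/n)^{1-q/2}\ge64,$$
*then $\mathfrak R(\mathcal Q_q^*(\sigma^2,R))\ge cd$. Gaussian distributions suffice.*

For example, fix $d$ and take $R=2$, $p=(2dn)^4$ and $\sigma=32(n/\log p)^{1-q/2}$. Then
$$\psi\le C(\log p/n)^{(q-1)(1-q/2)}\to0,$$
yet no estimator is consistent. Thus Theorem 3.2 fails for every $q>1$. So does Theorem 3.3, since the two notions of sparsity agree when $d=1$. The threshold in Theorem 3.4 is sharp up to a constant.

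**Theorem 3.5** (Upper bound, $q>1$). *For $q\in(1,2)$ and all $n,p,d$,*
$$\mathfrak R(\mathcal Q_q^*(\sigma^2,R))\le C_q\,d\,\sigma R\{\log(ep)/n\}^{1-q/2}.$$

The power of $\sigma$ that governs consistency over $\mathcal Q_q^*$ in high dimensions is therefore $\max(2-q,1)$.

## 4. Sketch of proofs

### 4.1. The lower bounds

Like VL, we perturb a coordinate subspace by a sparse matrix. They keep the supports of its columns disjoint. We let small groups of columns overlap, and restore orthogonality by a correction that is itself sparse.

For $q>1$ we attach a tail of undetectably small entries to one of two coordinates. The tail lies in directions of lower variance, which a spiked model does not have. It raises an eigenvalue by the order of its squared norm, and this is enough to decide which coordinate leads.

### 4.2. The upper bounds

The curvature lemma of VL reduces the problem to bounding $\langle S_n-\Sigma,\hat\Pi-\Pi\rangle$. The part that involves $\Pi^\perp$ is a sum of bilinear forms in $\Pi^\perp\hat v_j$ and $(I+\Pi)\hat v_j$. These vectors are dense, but each is a fixed linear image of one approximately sparse vector. Each term therefore costs only $s\log(ep/s)$.

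The part inside $\mathcal S$ can be bounded in operator norm when $d\sigma^2/n$ is small, and this suffices for the conjecture. Otherwise we need a Hanson–Wright inequality, which fails under (2.1) alone. Lemma C.2 restores it after a bounded random matrix is subtracted from $ZZ^T$. The subtracted matrices cost only $d$ additional degrees of freedom.

## 5. Discussion

Three questions are not settled here.

1. If $d=p^{1-o(1)}$, $d>s$ and $ds>p$, then Theorems 3.1 and 3.2 can differ by a logarithmic factor.
2. For $q=0$ and $n<C_0d$, we know the rate over $\mathcal Q_0^*$ but not over $\mathcal P_0^*$.
3. For $q>1$, we have located the consistency threshold but not the exact rate below it.

As in VL, the estimators require knowledge of $R$, and we make no claim that they can be computed efficiently.

## Appendix A: Lower bound proofs

### A.1. Proof of Theorem 3.1

**The embedding.** For $B\in\mathbb R^{(p-d)\times d}$ with $\|B\|\le1/2$, let $D=(I-B^TB)^{1/2}$ and
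$$V(B)=\begin{pmatrix}D\\B\end{pmatrix}\in\mathbb V_{p,d}.$$
For a second such matrix $B'$, we have $D(D-D')+(D-D')D'=B'^TB'-B^TB$. Since $D,D'\succeq(\sqrt3/2)I$, this gives $\|D-D'\|_F\le\|B-B'\|_F/\sqrt3$. The off-diagonal block of the projector is $BD$, so
$$\|\sin\Theta(V(B),V(B'))\|_F\ge\|BD-B'D'\|_F\ge\|B-B'\|_F/\sqrt3.\tag{A.1}$$

**The prior.** Let $t=\max(1,\lfloor s/8\rfloor)$. At least $d/2$ columns of $B$ will be active, arranged in groups of $b\le t$ columns. Each active column has one entry $\pm\theta$ in each of $t$ disjoint strips of rows, and the signs are independent and uniform.

- If $ds\le p$, take $b=1$ and form $t$ strips of $h=\lfloor(p-d)/t\rfloor\ge d$ rows. The first $\lceil d/2\rceil$ columns, in turn, choose a uniformly random unused row from each strip. Put $H=\lceil h/2\rceil$.
- Otherwise take $b=\min(t,d)$ and form $\lfloor d/b\rfloor$ groups. Give each group its own $t$ strips of $H=\lfloor(p-d)/\max(t,d)\rfloor$ rows. All positions are independent and uniform within their strips.

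In both cases different groups occupy disjoint rows, and there are $N\ge dt/2\ge ds/32$ nonzero entries. Given the earlier entries, each entry is uniform over at least $2H$ choices of row and sign. Moreover,
$$c\ell\le\log(2H)\le4\log(ep/s).$$
Set $\theta^2=\min\{\tau^2\log(2H)/10,\ c_0/t\}$ with $c_0\le1$, so that $\theta\le\min(\theta_s,1)$.

Latała (2005) proved that a matrix with independent centered entries $a_{ij}$ has expected norm at most
$$C\Big\{\max_i\Big(\sum_j\mathbb Ea_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\mathbb Ea_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\mathbb Ea_{ij}^4\Big)^{1/4}\Big\}.$$
Conditionally on the positions, the block of one group therefore has expected norm at most $3C\theta\sqrt t$. For small $c_0$, its norm exceeds $1/2$ with probability at most $1/10$. Let $B^\circ$ be $B$ with all such blocks set to zero. Then $\|B^\circ\|\le1/2$.

**Feasibility.** For $B^\circ$ the matrix $D$ is block diagonal, and $I-D=(I+D)^{-1}B^{\circ T}B^\circ$. A column of $V(B^\circ)$ therefore consists of:

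- one entry of size at most $1$;
- at most $t$ entries of size $\theta$;
- at most $b-1$ further entries, of total Euclidean norm at most $\theta\sqrt t$.

If $t=1$, its $\|\cdot\|_q^q$ is at most $2\le R$. If $t>1$, Hölder's inequality and (2.2) bound it by $1+2t\theta^q\le1+R/2\le R$.

**Information.** Sample from $N(0,I+\beta V(B^\circ)V(B^\circ)^T)$. Choose $(1+\beta)/\beta^2=\sigma^2$ for $\mathcal P_q^*$, and $(1+\beta)/\beta=\sigma$ for $\mathcal Q_q^*$. The Kullback–Leibler divergence of the sample from the case $B=0$ is
$$\frac{n\beta^2}{2(1+\beta)}\|B^\circ\|_F^2\le N\theta^2/\tau^2.$$
Hence the mutual information between $B$ and the data is at most $N\log(2H)/10$.

Given an estimator, let $\hat B$ be a possible value of $B$ for which the span of $V(\hat B^\circ)$ is closest to it. By (A.1), $\|\hat B^\circ-B^\circ\|_F^2\le12\hat\varepsilon^2$.

Let $M$ count the nonzero entries on which $\hat B$ and $B$ agree. For a fixed $\hat B$, each entry agrees with conditional probability at most $1/(2H)$, so
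$$\mathbb E(2H)^M\le\{2-1/(2H)\}^N\le(2H)^{0.6N}.$$
For the data-dependent $\hat B$, the Donsker–Varadhan inequality then gives $\mathbb EM\le0.7N$. On average at most $0.1N$ entries are lost in passing from $B$ to $B^\circ$. Therefore
$$12\,\mathbb E\hat\varepsilon^2\ge0.2N\theta^2\ge cd\min(1,\tau^2s\ell).\qquad\square$$

### A.2. Proof of Proposition 3.1

For the first claim, let $\Sigma$ be the projector onto one of two disjoint sets of $d$ coordinates. Let $Z=\sqrt2\,\xi G$, where $\xi$ is Bernoulli$(1/2)$ and $G$ is an independent standard normal vector. With probability $2^{-n}$ all observations vanish. On that event the average loss over the two hypotheses is at least $d/4$.

For the second claim, put $d_1=\lfloor d/2\rfloor\ge n$ and $d_2=d-d_1$. Let $U_1,U_2\in\mathbb V_{p-d_1,d_2}$ consist of disjoint sets of coordinate vectors. Draw $\omega$ uniformly from $\{1,2\}$, and draw a $(p-d_1)\times d_1$ standard normal matrix $F$. Given these, observe
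$$X_i=(\xi_i,\ \epsilon F\xi_i+\epsilon^2U_\omega\zeta_i),$$
where $\xi_i$ and $\zeta_i$ are independent standard normal vectors.

The covariance matrix has rank $d$, so $\lambda_{d+1}=0$. As $\epsilon\to0$, an orthonormal basis of its range converges to coordinate vectors. Since $q>0$, the distribution belongs to $\mathcal P_q^*(\sigma^2,R)$ with probability tending to one.

The $\xi_i$ are almost surely linearly independent, so given them $(F\xi_i)_{i\le n}$ has a Lebesgue density. Shifting it by $(\epsilon U_\omega\zeta_i)_{i\le n}$ changes its law by $o(1)$ in total variation. The two values of $\omega$ are thus asymptotically indistinguishable, while the limiting subspaces are at squared distance $d_2$. The minimax risk is at least $d_2/4\ge d/8$. $\square$

### A.3. Proof of Theorem 3.4

We use a mixture over sparse supports, as in detection lower bounds [Berthet and Rigollet (2013); Collier, Comminges and Tsybakov (2017)]. Put
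$$g=2/\sigma\le1/32,\qquad\eta^2=g(g+1/2)\le g,\qquad m=\lceil32n\eta^2/\log p\rceil\le n.$$
Form $d$ independent blocks of $2+p'$ coordinates each, where $p'=\lfloor p/d\rfloor-2\ge p/(2d)$. Any leftover coordinates are independent with variance $1/2$.

In each block, independently, draw $\omega$ uniformly from $\{1,2\}$ and a uniform $m$-subset $J$ of the last $p'$ coordinates. Put $w=\eta\mathbf 1_J/\sqrt m$. Give the block the centered Gaussian law with covariance
$$\Sigma_0+e_\omega w^T+we_\omega^T,\qquad\Sigma_0=\operatorname{diag}(1,1,\tfrac12,\dots,\tfrac12).$$
Its eigenvalues are $1+g,\,1,\,\frac12,\dots,\frac12,\,\frac12-g$, and its leading eigenvector is proportional to $e_\omega+w/(g+\frac12)$. The full covariance matrix therefore has gap $g$ and $\lambda_1/g\le\sigma$.

The unit leading eigenvector has $\|\cdot\|_q^q\le1+(2\eta)^qm^{1-q/2}$. This is at most $2$ if $m=1$. If $m>1$, then $m\le64n\eta^2/\log p$, and it is at most
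$$1+32\sigma^{-1}(n/\log p)^{1-q/2}\le1+R/2\le R.$$
So the distribution lies in $\mathcal Q_q^*(\sigma^2,R)$.

Fix a block and a value of $\omega$. Compare the law of the sample, averaged over $J$, with its law under $\Sigma_0$. For centered Gaussian densities $f_0,f_1,f_2$ with covariances $I$, $I+\Delta_1$, $I+\Delta_2$, where the $\Delta_i$ are small, one has $\int f_1f_2/f_0=\det(I-\Delta_1\Delta_2)^{-1/2}$. After whitening, and with an independent copy $(J',w')$, this gives
$$1+\chi^2=\mathbb E(1-2\langle w,w'\rangle)^{-n}\le\mathbb E\,p^{|J\cap J'|/8}\le\exp(m^2p^{1/8}/p')\le e^{1/16}.$$
The middle inequality bounds the hypergeometric moment generating function by the binomial one [Hoeffding (1963)]. The last uses $p\ge(2dn)^4$. The laws for $\omega=1$ and $\omega=2$ are therefore within $0.26$ in total variation.

The diagonal entry of $\Pi$ at the first coordinate of the block is at least $16/17$ if $\omega=1$, and is zero if $\omega=2$. The other blocks are independent of this one. Each of these $d$ entries therefore has Bayes mean squared error at least $c$, and summing proves the theorem. $\square$

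## Appendix B: Upper bound proofs

### B.1. A common reduction

Rescale so that $g=1$. Then $\lambda_1\ge1$ and $\lambda_1\lambda_{d+1}\le\sigma^2$, whence $\lambda_{d+1}\le\min(\sigma,\sigma^2)$. Define
$$\Gamma=\frac1{n-1}\sum_i(Z_i-\bar Z)(Z_i-\bar Z)^T-I,\qquad W=\Sigma^{1/2}\Gamma\Sigma^{1/2}=\frac n{n-1}S_n-\Sigma.$$
We treat two cases together.

- *Case (a)* is the class $\mathcal Q_q^*$. Let $\Pi_1=0$ and let $\Omega$ be the sure event. Here $\sigma\ge\lambda_1\ge1$.
- *Case (b)* is $\mathcal P_q^*$ or $\mathcal P_q$, with $n\ge C_0d$. Let $\Pi_1\preceq\Pi$ be the spectral projector of $\Sigma$ for the eigenvalues above $4\lambda_{d+1}$, and let $\Omega=\{\|\Pi\Gamma\Pi\|\le1/2\}$. By Lemma C.1, $\mathbb P(\Omega)\ge1-e^{-cn}$.

We work on $\Omega$. The matrix $\tilde\Sigma=\Sigma+\Pi_1W\Pi_1$ commutes with $\Pi$. Its eigenvalues on $\mathcal S^\perp$ are at most $\lambda_{d+1}$. On $\mathcal S$ they are at least $\lambda_{d+1}+1/3$, because $\lambda/2\ge\lambda_{d+1}+(\lambda-\lambda_{d+1})/3$ for $\lambda\ge4\lambda_{d+1}$. As in Lemma 4.2 of VL,
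$$\langle\tilde\Sigma,\Pi-\hat\Pi\rangle=\langle\tilde\Sigma,\Pi\hat\Pi^\perp\Pi\rangle-\langle\tilde\Sigma,\Pi^\perp\hat\Pi\Pi^\perp\rangle\ge\hat\varepsilon^2/3.$$
The constrained estimator satisfies $\langle\Sigma+W,\hat\Pi-\Pi\rangle\ge0$. Hence
$$\hat\varepsilon^2/3\le T_{\rm out}+T_{\rm in},\tag{B.1}$$
where
$$T_{\rm out}=\langle\Pi^\perp\hat V,W(I+\Pi)\hat V\rangle,\qquad T_{\rm in}=\langle W_{\rm in},\hat\Pi-\Pi\rangle,\qquad W_{\rm in}=\Pi W\Pi-\Pi_1W\Pi_1.$$

The matrix $W_{\rm in}$ is the symmetric part of $L\Gamma L'$, where
$$L=\Sigma^{1/2}(\Pi-\Pi_1),\qquad L'=\Sigma^{1/2}(\Pi+\Pi_1),\qquad\|L\|\|L'\|\le4\sigma.$$
If $W_{\rm in}\ne0$, then $\sigma\ge1/3$. Indeed, in case (b), $\Pi_1\ne\Pi$ forces $\lambda_d\le4\lambda_{d+1}$, so $1\le3\lambda_{d+1}\le3\sigma$. Since $\Pi\hat\Pi^\perp\Pi\succeq0$ has trace $\hat\varepsilon^2$, we also have
$$|T_{\rm in}|\le\|W_{\rm in}\|\,\hat\varepsilon^2.\tag{B.2}$$

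Finally, suppose that $|a^T\Gamma b|\le C(\delta+\delta^2)\|a\|\|b\|$ for all $a,b$ among $\Sigma^{1/2}\Pi^\perp u$, $\Sigma^{1/2}\Pi^\perp w$ and $\Sigma^{1/2}\Pi w$. If $\sigma\delta\le1$, then
$$|\langle\Pi^\perp u,W\Pi^\perp w\rangle|\le C\sigma\delta\,\|\Pi^\perp u\|\|w\|,\tag{B.3}$$
$$|\langle\Pi^\perp u,W\Pi w\rangle|\le C\sigma\delta\,\|\Pi^\perp u\|\|w\|.\tag{B.4}$$
The first bound follows from $\lambda_{d+1}\le\min(\sigma,\sigma^2)$. The second is immediate for $\delta\le1$, which covers case (a). In case (b) it holds for every $\delta$. To see this, let $\delta>1$, $a=\Sigma^{1/2}\Pi^\perp u$ and $b=\Sigma^{1/2}\Pi w$. These vectors are orthogonal, so Cauchy–Schwarz for $I+\Gamma\succeq0$ gives, on $\Omega$,
$$|a^T\Gamma b|=|a^T(I+\Gamma)b|\le C\delta\|a\|\|b\|.$$

### B.2. Proof of Theorem 3.2

Put $k=s\log(ep/s)+x$, $\delta=\sqrt{k/n}$ and $\rho=\sigma\delta$. We show that $\hat\varepsilon^2\le Cd\rho^2$ on $\Omega$, outside an event of probability $2e^{-k}\le e^{-x}/p$. Since $\hat\varepsilon^2\le d$, we may assume $\rho\le c_0$ for a small constant $c_0$.

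Let $\mathcal K$ be the convex hull of the $s$-sparse vectors of norm at most one. Every feasible column can be written as
$$v=u+w,\qquad u\text{ is }s\text{-sparse},\quad\|u\|\le1,\quad w\in\rho\mathcal K.\tag{B.5}$$
To see this, let $u$ keep the $s$ largest entries of $v$. If $q=0$ or $s=p$, then $w=0$. Otherwise $R\le s\theta_s^q$, so $\|w\|_\infty\le\theta_s$ and $\|w\|_1\le R\theta_s^{1-q}\le s\theta_s$. The extreme points of the polytope defined by these two bounds are $s$-sparse and have norm $\theta_s\sqrt s\le\rho$.

Apply Lemma C.1, with $y=Ck$, to the images of all $s$-dimensional coordinate subspaces under the four maps $\Sigma^{1/2}\Pi^\perp$, $\Sigma^{1/2}\Pi$, $L$ and $L'$. We work on the resulting event, which has probability at least $1-e^{-k}$.

**Controlling $T_{\rm out}$.** Inequalities (B.3) and (B.4) hold for all $s$-sparse vectors. By (B.5) and convexity, every feasible column satisfies
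$$|\langle\Pi^\perp v,W(I+\Pi)v\rangle|\le C\rho(\|\Pi^\perp u\|+\rho)\le C\rho(\|\Pi^\perp v\|+2\rho).$$
Summing over the columns of $\hat V$ gives
$$T_{\rm out}\le C\rho\sqrt d\,\hat\varepsilon+Cd\rho^2.\tag{B.6}$$

**Controlling $T_{\rm in}$.** We may assume $\sigma\ge1/3$, so that $\delta\le1$.

Suppose first that $d\tau^2\le c_0^2$. By Lemma C.1, with probability at least $1-e^{-k}$,
$$\|W_{\rm in}\|\le C\sigma\sqrt{(d+k)/n}\le Cc_0\le1/12.$$
Then $T_{\rm in}\le\hat\varepsilon^2/12$ by (B.2).

Suppose next that $d\tau^2>c_0^2$. Then $\rho^2\ge c_0^2s/p$. Take a $\rho$-net of the unit ball in each $s$-dimensional coordinate subspace. The union of these nets has log-cardinality at most
$$s\log(ep/s)+s\log(3/\rho)\le Ck.$$
By (B.5), each feasible $U$ can be labelled by $d$ net points that differ from its columns by elements of $2\rho\mathcal K$. Choose one feasible representative for each label that occurs. This yields a nonrandom family of at most $e^{Cdk}$ matrices.

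Let $U'$ be the representative of $\hat V$. Then $\hat v_j-u_j'\in4\rho\mathcal K$ and $\hat v_j+u'_j\in4\mathcal K$. Since $|u^TW_{\rm in}w|\le C\rho$ for $u,w\in\mathcal K$,
$$\langle W_{\rm in},\hat\Pi-U'U'^T\rangle=\sum_j(\hat v_j-u_j')^TW_{\rm in}(\hat v_j+u_j')\le Cd\rho^2.$$
Also $\|\Pi^\perp U'\|_F\le\hat\varepsilon+4\rho\sqrt d$.

For each representative $U$, let $A_U$ be the symmetric part of $L(UU^T-\Pi)L'/(4\sigma)$. Then
$$\langle W_{\rm in},UU^T-\Pi\rangle=4\sigma\langle\Gamma,A_U\rangle,\qquad A_U=\Pi A_U\Pi.$$
The matrix $\Pi-\Pi UU^T\Pi$ has eigenvalues in $[0,1]$ and trace $\|\Pi^\perp U\|_F^2$. Hence $\|A_U\|\le1$ and $\|A_U\|_F\le\|\Pi^\perp U\|_F$.

Apply Lemma C.3 with $\eta=1/(96\sigma)$ and $y=k$. With probability at least $1-e^{-k}$,
$$\langle W_{\rm in},U'U'^T-\Pi\rangle\le\|\Pi^\perp U'\|_F^2/24+Cd\rho^2.$$

**Putting things together.** In both situations $T_{\rm in}\le\hat\varepsilon^2/12+Cd\rho^2$. With (B.1) and (B.6), this gives $\hat\varepsilon^2\le Cd\rho^2$. $\square$

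### B.3. Proof of Theorem 3.3

For $x\ge0$ put $\rho^2=\varphi+\tau^2sx$ and $\delta=\rho/\sigma$, and suppose that $\rho\le c_0$. Let $\mathcal K'$ be the convex hull of the $p\times d$ matrices with at most $2s$ nonzero rows and Frobenius norm at most one.

Let $V$ be an orthonormal basis of $\mathcal S$, and put $D=\Pi^\perp\hat V=\hat V-V(V^T\hat V)$. The vector of row norms of $D$ has $\|\cdot\|_q^q\le2R$. Applying the argument for (B.5) to this vector gives $D\in(\hat\varepsilon+2\rho)\mathcal K'$.

By Lemma C.1 and (B.3), with probability at least $1-e^{-x}$,
$$\|W_{\rm in}\|\le C\rho,\qquad|\langle A,\Pi^\perp W\Pi^\perp A'\rangle|\le C\rho\quad(A,A'\in\mathcal K').$$

Let $r_i$ be the norm of the $i$th row of $\Pi^\perp W\Pi$. Lemma C.1 and (B.4) give
$$\mathbb P\{\Omega,\ r_i^2>C\tau^2(d+y)\}\le e^{-y}\qquad(y\ge0).$$
Thus $\xi_i=(r_i^2\mathbf 1_\Omega/(C\tau^2)-d)_+$ satisfies $\mathbb Ee^{\xi_i/2}\le2$. By Jensen's inequality, the mean $\bar\xi$ of the $s$ largest $\xi_i$ satisfies $\mathbb Ee^{\bar\xi/2}\le2p/s$. So on $\Omega$, outside an event of probability $e^{-x}$, any $2s$ of the $r_i^2$ sum to at most $C\rho^2$.

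Now $T_{\rm out}=\langle D,\Pi^\perp W\Pi^\perp D\rangle+2\langle D,\Pi^\perp W\Pi\hat V\rangle$. Hence (B.1) and (B.2) give
$$\hat\varepsilon^2/3\le C\rho(\hat\varepsilon+2\rho)^2+C\rho(\hat\varepsilon+2\rho).$$
For small $c_0$, this implies $\hat\varepsilon\le C\rho$.

Take $c_1=c_0^2/2$. The tail bound is then valid for $x\le x_0=c_1/(\tau^2s)$. Integrating it gives $\mathbb E\hat\varepsilon^2\mathbf 1_\Omega\le C\varphi+2de^{-x_0}$. Finally, $de^{-x_0}\le d/x_0\le C\varphi$. $\square$

### B.4. Proof of Theorem 3.5

Rescale so that $g=1$ and $\lambda_1\le\sigma$. Put $\theta^2=\log(ep)/n$. We may assume $\theta\le1$, since otherwise the bound is trivial.

For $m\ge1$, let $\eta_m^2=R^{2/q}m^{1-2/q}\ge1/m$. Keeping the $m$ largest entries of a feasible column changes it by at most $\eta_m$. Discretize those entries and choose representatives as in Section B.2. This gives a set $\mathcal N_m$ of feasible projectors that approximates every feasible projector within $C\sqrt d\,\eta_m$ in Frobenius norm, and
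$$\log|\mathcal N_m|\le Cdm\log(ep).$$

Let $m_*$ be the least power of two that is at least $R\theta^{-q}$. Let $\hat\Pi$ maximize $\langle S_n,P\rangle$ over $\mathcal N_{m_*}$, and let $P_0\in\mathcal N_{m_*}$ be closest to $\Pi$. Since $\langle\Sigma,\Pi-P_0\rangle\le\lambda_1\|\Pi-P_0\|_F^2/2$,
$$\hat\varepsilon^2\le\langle\Sigma,\Pi-\hat\Pi\rangle\le C\sigma dR\theta^{2-q}+\max_{P\in\mathcal N_{m_*}}\langle W,P-P_0\rangle.$$
The maximum is a convex function of $\Gamma$. In bounding its expectation we may therefore replace $\Gamma$ by the sum $\Gamma_1+\Gamma_2$ of Lemma C.2.

The matrix Hoeffding inequality [Tropp (2012)] gives $\mathbb E\|\Gamma_2\|\le C\theta$. So $\Gamma_2$ contributes at most $Cd\sigma\theta\le Cd\sigma R\theta^{2-q}$.

For $\Gamma_1$, join $P$ to $P_0$ by a chain through nearest points of $\mathcal N_{m_*/2},\dots,\mathcal N_1$. At level $m$ there are at most $e^{Cdm\log(ep)}$ links. After conjugation by $\Sigma^{1/2}$, each has operator norm at most $\sigma$ and Frobenius norm at most $C\sigma\sqrt d\,\eta_m$. By Lemma C.2(ii) and the maximal inequality for sub-exponential variables, $\Gamma_1$ contributes at most
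$$C\sigma d\sum_{m=1,2,4,\dots,m_*}\big(R^{1/q}m^{1-1/q}\theta+m\theta^2\big)\le C_q\sigma dR\theta^{2-q}.\qquad\square$$

## Appendix C: Empirical process related proofs

Throughout, $m=\lfloor n/2\rfloor$ and $Y=(Z_1-Z_2)/\sqrt2$. The vector $Y$ has identity covariance and satisfies (2.1). The matrix $\Gamma$ is a U-statistic. By the representation of Hoeffding (1963), it is an average of copies of
$$\Gamma_0=\frac1m\sum_{l=1}^m(Y_lY_l^T-I),$$
where the $Y_l$ are independent copies of $Y$. Hence
$$\mathbb Ef(\Gamma)\le\mathbb Ef(\Gamma_0)\qquad\text{for every convex }f.\tag{C.1}$$

### C.1. The bilinear terms

**Lemma C.1.** *Let $F_1,\dots,F_N$ be fixed subspaces of dimension at most $r\ge1$, and let $y\ge r+\log N$. With probability at least $1-e^{-y}$,*
$$|a^T\Gamma b|\le C(\sqrt{y/n}+y/n)\|a\|\|b\|\qquad\text{for all }a,b\in\textstyle\bigcup_iF_i.$$

*Proof.* For unit vectors $a,b$, the product $\langle a,Y\rangle\langle b,Y\rangle$ is sub-exponential. By (C.1), $\mathbb Ee^{\lambda a^T\Gamma b}\le e^{C\lambda^2/n}$ for $|\lambda|\le cn$. Apply Chernoff's bound, and take a union bound over pairs of points from $1/4$-nets of the unit spheres. There are at most $(N9^r)^2$ such pairs. Passing from the nets to the spheres costs a factor of two. $\square$

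### C.2. The quadratic terms

**Lemma C.2** (Decomposition). *There are random symmetric matrices $\Gamma_1,\Gamma_2$ such that:*

*(i) $\mathbb Ef(\Gamma)\le\mathbb Ef(\Gamma_1+\Gamma_2)$ for every convex $f$;*

*(ii) $\mathbb Ee^{\lambda\langle\Gamma_1,A\rangle}\le e^{C\lambda^2\|A\|_F^2/n}$ for symmetric $A$ and $|\lambda|\|A\|\le cn$;*

*(iii) $\Gamma_2$ is the average of $m$ i.i.d. centered matrices of operator norm at most $C$.*

*Proof.* Let $G$ be a standard normal vector. Theorem 1.1 of van Handel (2025) provides $K=K(\kappa)\ge1$ such that $\xi=Y/\sqrt K$ satisfies $\mathbb Ef(\xi)\le\mathbb Ef(G)$ for every convex $f$.

We claim that $\xi$ can be coupled with a random matrix $0\preceq M\preceq I$ so that
$$\mathbb Ee^{\langle\xi\xi^T-M,A\rangle}\le\mathbb Ee^{\langle GG^T-I,A\rangle}\le e^{2\|A\|_F^2}\qquad(A=A^T,\ \|A\|\le1/4).\tag{C.2}$$
The second inequality is the usual Gaussian computation. For the first we use the coupling of Hua, Song and Tudose (2026), whose construction we recall.

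Suppose first that $\xi$ takes finitely many values $z_j$, with probabilities $p_j>0$. Consider the smooth function
$$\Phi(a,b)=\mathbb E\log\sum_jp_je^{a_j+\langle b_j,G\rangle}-\sum_jp_j(a_j+\langle b_j,z_j\rangle).$$
Convex domination, applied to $z\mapsto\max_j(a_j+\langle b_j,z\rangle)$, shows that $\Phi\ge\min_j\log p_j$. Hence $\nabla\Phi\to0$ along some sequence of points $(a,b)$.

At each such point, draw a label $J$ with $\mathbb P(J=j\mid G)\propto p_je^{a_j+\langle b_j,G\rangle}$. The statement $\nabla\Phi\to0$ means that
$$\mathbb P(J=j)\to p_j,\qquad\mu_j:=\mathbb E(G\mid J=j)\to z_j.$$
The conditional density of $G$ given $J=j$ is the standard normal density times a log-concave function. By the inequality of Brascamp and Lieb (1976), its covariance matrix $\Lambda_j$ satisfies $\Lambda_j\preceq I$. Moreover,
$$\mathbb E(GG^T-I\mid J)=\mu_J\mu_J^T-(I-\Lambda_J).$$
Apply Jensen's inequality and pass to a subsequence along which every $\Lambda_j$ converges. This proves (C.2), with $M=I-\lim\Lambda_j$ on $\{\xi=z_j\}$.

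For general $\xi$, take conditional expectations with respect to finite partitions that increase to the $\sigma$-field of $\xi$. These are still convexly dominated by $G$, and they converge to $\xi$. The resulting pairs $(\xi,M)$ are tight, and (C.2) passes to a weak limit by Fatou's lemma.

Letting $A\to0$ in (C.2) along each direction shows that $\mathbb EM=\mathbb E\xi\xi^T=I/K$. For independent copies $(\xi_l,M_l)$, put
$$\Gamma_1=\frac Km\sum_{l=1}^m(\xi_l\xi_l^T-M_l),\qquad\Gamma_2=\frac1m\sum_{l=1}^m(KM_l-I).$$
Their sum has the law of $\Gamma_0$, so (i) follows from (C.1). Property (ii) follows from (C.2), and (iii) is clear. $\square$

**Lemma C.3** (Uniform Hanson–Wright inequality). *Let $\mathcal A$ be a fixed finite set of symmetric matrices with $A=\Pi A\Pi$ and $\|A\|\le1$. Let $0<\eta\le1$ and $y\ge1$. With probability at least $1-e^{-y}$,*
$$\langle\Gamma,A\rangle\le\eta\|A\|_F^2+\frac{C(\log|\mathcal A|+dy)}{\eta n}\qquad\text{for all }A\in\mathcal A.$$

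*Proof.* Project the $Z_i$ onto $\mathcal S$ and apply Lemma C.2 in dimension $d$. The function
$$\Xi(\Gamma)=\max_{A\in\mathcal A}\{\langle\Gamma,A\rangle-\eta\|A\|_F^2\}$$
is convex, and
$$\Xi(\Gamma_1+\Gamma_2)\le\Xi_1+\frac{\|\Gamma_2\|_F^2}{2\eta},\qquad\Xi_1=\max_{A\in\mathcal A}\Big\{\langle\Gamma_1,A\rangle-\frac\eta2\|A\|_F^2\Big\}.$$
Take $\lambda=c\eta n$ with $c$ small. By (ii), $\mathbb Ee^{\lambda\Xi_1}\le|\mathcal A|$.

The summands of $\Gamma_2$ have Frobenius norm at most $C\sqrt d$. Hoeffding's inequality in Hilbert space [Pinelis (1994)] gives $\mathbb P(\|\Gamma_2\|_F>t)\le2e^{-c'nt^2/d}$. For small $c$ it follows that $\mathbb Ee^{\lambda\|\Gamma_2\|_F^2/(2\eta d)}\le3$.

By (i) and the Cauchy–Schwarz and Jensen inequalities,
$$\mathbb Ee^{\lambda\Xi(\Gamma)/(2d)}\le(3|\mathcal A|^{1/d})^{1/2}.$$
Markov's inequality completes the proof. $\square$
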